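\documentclass{article}

\usepackage{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\cont}{cont}

\title{On the Block Lengths of Anti-Powers in Recurrent and Morphic Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$k$-anti-power} is a word made of $k$ pairwise distinct blocks of equal length. Berger and Defant proved that aperiodic recurrent words contain $5$-anti-powers, and they conjectured that well-behaved aperiodic morphic words have $k$-anti-powers with block length $O(k)$ at every position. The conjecture is known for uniform morphisms and for the Fibonacci word. We strengthen their theorem by showing that only arbitrarily long constant factors can prevent a $6$-anti-power. We then treat all aperiodic uniformly recurrent words generated by a binary morphism, uniform or not. We obtain block length $O(k^\eta)$ for an explicit exponent $\eta\in[1,2)$, with a matching lower bound whenever the morphism has a strong coincidence. This proves the conjecture for a large class of non-uniform morphisms and shows that it fails for the primitive morphism $0\mapsto0011$, $1\mapsto00$. Finally, every aperiodic uniformly recurrent morphic word admits block length $O(k^{2-\varepsilon})$ for some $\varepsilon>0$, and no single $\varepsilon$ serves for all such words.
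\end{abstract}

\section{Introduction}
Ramsey theory looks for substructures whose parts all agree, and anti-Ramsey theory looks for substructures whose parts all differ. Fici, Restivo, Silva, and Zamboni \cite{FRSZ} brought the second point of view to infinite words through the notion of a \emph{$k$-anti-power}: a word $w_1\cdots w_k$ whose \emph{blocks} $w_1,\ldots,w_k$ have a common length and are pairwise distinct. Two questions have guided much of the later work. How many blocks can be guaranteed, and how long must the blocks be?

Call an infinite word \emph{aperiodic} if none of its suffixes is periodic, \emph{recurrent} if each of its factors occurs infinitely often, and \emph{uniformly recurrent} if each factor also occurs with bounded gaps. Berger and Defant gave an answer to each question.

\begin{theorem}[Berger, Defant \cite{BD}]\label{thm:BD}
~
\begin{enumerate}
\item A $5$-anti-power occurs in every aperiodic recurrent word.
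\item In an aperiodic uniformly recurrent binary word generated by a uniform morphism, a $k$-anti-power with block length $O(k)$ starts at each position. The implied constant depends only on the word.
\end{enumerate}
\end{theorem}

The number $5$ cannot be raised in general, by an example in \cite{FRSZ} that has arbitrarily long constant factors. A short refinement of the construction in \cite{BD} shows that such factors are the only obstruction.

\begin{theorem}\label{thm:six}
Let $W$ be aperiodic and recurrent. For infinitely many $m$, it has a factor $w_1\cdots w_6$ whose blocks have length $m$ and are pairwise distinct, except that $w_5$ and $w_6$ may be the same constant word. In particular, if the constant factors of $W$ have bounded length, then $W$ contains a $6$-anti-power.
\end{theorem}

The last statement is false with $7$ in place of $6$, as we show in Section \ref{sec:six}.

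Our main results concern block lengths. A \emph{morphism} is a map $\mu$ on finite words that respects concatenation. If $\mu(a)$ begins with the letter $a$ and the words $\mu^n(a)$ grow without bound, their limit is the infinite word \emph{generated} by $\mu$. A \emph{morphic} word is the image of such a word under a \emph{coding}, which is a letter-to-letter map. We call $\mu$ \emph{uniform} if the images of the letters have a common length, and \emph{primitive} if there is an $n$ for which each $\mu^n(a)$ contains all the letters.

Berger and Defant conjectured that the linear bound in Theorem \ref{thm:BD} extends to all sufficiently well-behaved aperiodic morphic words, and they left the right hypothesis open. They singled out two tasks: removing ``binary'' and removing ``uniform.'' Garg \cite{Garg} and Postic \cite{Postic} independently carried out the first. Toward the second, Garg proved the linear bound for the Fibonacci word, which is the only non-uniform case we know to have been settled. Finer estimates for the Thue--Morse word appear in \cite{Defant,Gaetz,Narayanan}. For a general aperiodic uniformly recurrent morphic word, the pigeonhole argument of \cite{FRSZ} gives block length $O(k^3)$.

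We take up the second task, where the answer turns out to depend on arithmetic. Let $\mu$ generate an aperiodic uniformly recurrent word over $\{0,1\}$. Its \emph{incidence matrix} $M$ has as its $(a,b)$ entry the number of occurrences of $a$ in $\mu(b)$. Let $\tau$ and $\delta$ be the trace and determinant of $M$, and let $\lambda$ and $\theta$ be its eigenvalues. As we will see, these are real and can be named so that $\lambda>\max\{1,|\theta|\}$. Put
\[
G=\begin{cases}\lambda&\text{if $\mu$ is uniform,}\\ \sqrt{\gcd(\tau^2,\delta)}&\text{otherwise,}\end{cases}
\qquad \kappa=\log_\lambda G,\qquad \beta=\log_\lambda\max\{1,|\theta|\},
\]
and define
\[
\eta=\eta(\mu)=\frac{1}{\max\{\kappa,\,1-\kappa\beta\}}.
\]
Following Arnoux and Ito \cite{AI}, we say that $\mu$ has a \emph{strong coincidence} if, for some $s\geq1$ and some letter $e$, we can write $\mu^s(0)=xey$ and $\mu^s(1)=x'ey'$, where $x'$ is a rearrangement of $x$ or $y'$ is a rearrangement of $y$. This holds, for instance, if $\mu(0)$ and $\mu(1)$ have the same first letter or the same last letter.

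\begin{theorem}\label{thm:binary}
Let $W$ be an aperiodic uniformly recurrent binary word generated by a morphism $\mu$. There are constants $c,C>0$ such that the following hold for every $k\geq1$.
\begin{enumerate}
\item For some positive integer $m\leq Ck^\eta$, every factor of $W$ of length $km$ is a $k$-anti-power.
\item If $\eta=1$ or $\mu$ has a strong coincidence, then every $k$-anti-power in $W$ has block length at least $ck^\eta$.
\end{enumerate}
\end{theorem}

Under the hypothesis of the second part, the least block length of a $k$-anti-power therefore has order exactly $k^\eta$ at every position. The case $\eta=1$ is easy to recognize.

\begin{corollary}\label{cor:linear}
Let $W$ and $\mu$ be as in Theorem \ref{thm:binary}. The conjectured linear bound holds for $W$ if $\mu$ is uniform, if $|\theta|\leq1$, or if $\gcd(\tau,\delta)=1$. When $\mu$ has a strong coincidence, it holds in no other case.
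\end{corollary}

This contains the second part of Theorem \ref{thm:BD} and, apart from the value of the constant, Garg's theorem on the Fibonacci word. The remaining case does occur, so even primitivity is not enough to make the conjecture true.

\begin{proposition}\label{prop:examples}
The primitive morphism $0\mapsto0011$, $1\mapsto00$ generates an aperiodic word, has a strong coincidence, and has $\eta=1.119\ldots$. The exponents $\eta$ of the primitive binary morphisms that generate an aperiodic word and have a strong coincidence are dense in $[1,2]$.
\end{proposition}

Our last theorem allows any alphabet and any coding. By Theorem \ref{thm:binary} and Proposition \ref{prop:examples}, its $\varepsilon$ cannot be chosen independently of the word.

\begin{theorem}\label{thm:general}
Let $W$ be an aperiodic uniformly recurrent morphic word. There are constants $C,\varepsilon>0$ such that for every $k\geq1$ there is a positive integer $m\leq Ck^{2-\varepsilon}$ for which every factor of $W$ of length $km$ is a $k$-anti-power.
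\end{theorem}

\subsection*{Terminology}
Alphabets are finite, and a \emph{factor} is a finite string of consecutive letters. We write $W_i$ for the letter of $W$ in position $i$ and $[i,j]$ for the factor $W_i\cdots W_j$. A word is \emph{constant} if all its letters agree. A finite word $u$ has length $|u|$ and contains $|u|_a$ copies of the letter $a$. Its \emph{Parikh vector} is the column vector $P(u)=(|u|_a)_a$, so that $P(\mu(u))=MP(u)$. We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ for $f\ll g\ll f$. Implied constants depend only on the word and the morphisms that define it.

\section{Constructing 6-Anti-Powers}\label{sec:six}

As in \cite{BD}, we place a word with no short period in each of four consecutive blocks and then perturb the block length. The new point is to keep the left end of the fifth block fixed, so that equalities between the last two blocks can be compared with one another.

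\begin{proof}[Proof of Theorem \ref{thm:six}]
Since $W$ is aperiodic, it has a prefix $w$ with $|w|>145$ that has none of the periods $1,\ldots,145$. Distinct occurrences of $w$ then start more than $145$ positions apart. By recurrence, $W$ has a factor $X=wzz'w$ with $|z|,|z'|\geq120$. Infinitely many occurrences of $X$ start at positions of the same parity, so two of them start $2D$ apart, where $D\geq|X|+120$ is an integer that can be taken as large as we like. Using recurrence again, we may assume that the first of the two starts after position $D+120$. Let $x$ be the position at which its copy of $z'$ begins, and put $y=x+3D$. For $0\leq c\leq29$ and $1\leq b\leq6$, define
\[
w_b^{(c)}=[\,y+(b-5)(D+c),\ y+(b-4)(D+c)-1\,].
\]

When $c=0$, the first and third blocks end with $wz$, while the second and fourth begin with $z'w$. Each of these four copies of $w$ has at least $120$ letters of its block on either side. As $c$ varies, the endpoints of the first four blocks move by at most $116$, so each of these blocks keeps its copy of $w$.

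Fix $a<b$ with $a\leq4$, and let $i$ be the starting position of the copy of $w$ in block $a$. If $w_a^{(c)}=w_b^{(c)}$, then $w$ also occurs at $i+(b-a)(D+c)$. Two such values of $c$ would give distinct occurrences at most $5\cdot29=145$ apart. Hence each of the $14$ pairs $(a,b)$ rules out at most one $c$. Among the $15$ sets $\{0,1\},\{2,3\},\ldots,\{28,29\}$, there is one, say $\{c,c+1\}$, in which neither value is ruled out.

If the fifth and sixth blocks differ for $c$ or for $c+1$, we have a $6$-anti-power. Otherwise, with $m=D+c$, we have $W_{y+m+j}=W_{y+j}=W_{y+m+1+j}$ for $0\leq j<m$. Thus $w_5^{(c)}=w_6^{(c)}$ is constant.
\end{proof}

\textit{Remark.} A variant of the example in \cite{FRSZ} shows that $6$ is optimal. Let $S$ be the set of nonnegative integers whose base-$16$ digits are all $0$ or $1$. For $i\geq0$, let $W_i=2$ if $i\in S$, and let $W_i=i\bmod 2$ otherwise. Constant factors have length at most $2$. The word is aperiodic because $S$ is infinite with unbounded gaps. It is recurrent because the prefix of length $16^j$ reappears at position $16^l$ whenever $l\geq j\geq1$.

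Divide $S$ into \emph{$j$-clusters} by ignoring the $j$ lowest digits. A $j$-cluster has diameter less than $16^j/15$, and distinct $j$-clusters are more than $\frac{14}{15}16^j$ apart. Given $m$, choose $j$ with $16^j\leq8m<16^{j+1}$. Seven consecutive blocks of length $m$ meet at most one $(j+1)$-cluster, hence at most two $j$-clusters, and each $j$-cluster meets at most two blocks. At least three blocks are therefore factors of $0101\cdots$, and two of these are equal.

\section{Anti-Powers in Binary Morphic Words}\label{sec:binary}

Until the last subsection, $W$ is an aperiodic uniformly recurrent binary word that begins with $0$ and is generated by $\mu$. Aperiodicity forces $\mu(0)$ to contain $1$ and $\mu(1)$ to be nonempty. If $\mu(1)$ contains $0$, then $\mu$ is primitive. If not, uniform recurrence gives $\mu(1)=1$, and aperiodicity gives $|\mu(0)|_0\geq2$; here $\lambda=|\mu(0)|_0$ and $\theta=1$. In both cases the eigenvalues are real, $\lambda>\max\{1,|\theta|\}$, and $\lambda$ has a right eigenvector $(1-\alpha,\alpha)$ with $0<\alpha<1$. This follows from the Perron--Frobenius theorem in the first case and by inspection in the second.

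Set
\[
p_n=|\mu^n(0)|,\qquad q_n=|\mu^n(1)|,\qquad g_n=\gcd(p_n,q_n).
\]
Then $p_n\asymp\lambda^n$ and $q_n\ll\lambda^n$, with $q_n\asymp\lambda^n$ when $\mu$ is primitive. Fix $R$ such that every factor of length $R$ contains $0$. We use three linear forms on $\R^2$:
\[
\ell(x,y)=x+y,\qquad \Delta(x,y)=(1-\alpha)y-\alpha x,\qquad L_n(x,y)=p_nx+q_ny.
\]
Thus $L_n(P(u))=|\mu^n(u)|$. We abbreviate $\Delta(P(u))=|u|_1-\alpha|u|$ to $\Delta(u)$. Since $\Delta$ vanishes on the $\lambda$-eigenvector, we have $\Delta M=\theta\Delta$.

The plan is to show that, when $m\asymp\lambda^n$, repeated blocks of length $m$ correspond to Parikh vectors $v$ of factors with $m\mid L_n(v)$. This turns the problem into one about a lattice and a region in the plane. We need two known results. The first is a version of Moss\'e's recognizability theorem \cite{Mosse}, which Postic \cite{Postic} applied to anti-powers in the uniform case.

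\begin{theorem}[\cite{BSTY}, Theorem 3.1]\label{thm:rec}
Let $\mu$ be a morphism on two letters whose images are nonempty, and let $Y$ be a two-sided infinite word that is not periodic. There is at most one pair $(j,X)$, with $X$ a two-sided infinite word and $0\leq j<|\mu(X_0)|$, such that $Y$ is $\mu(X)$ shifted left by $j$.
\end{theorem}

\begin{theorem}[\cite{Durand98,DHS}]\label{thm:LR}
Suppose an aperiodic word is generated by a primitive morphism or is a coding of a word so generated. There is a constant $A$ such that each nonempty factor $u$ occurs in every factor of length at least $A|u|$, and distinct occurrences of $u$ start at least $|u|/A$ apart.
\end{theorem}

\begin{lemma}\label{lem:sync}
There is a positive integer $K$ with the following property. If $n\geq0$ and a word of length at least $K\lambda^n$ occurs in $W$ at positions $i<i'$, then $i'-i=|\mu^n(u)|$ for some nonempty factor $u$ of $W$.
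\end{lemma}

\begin{proof}
In the factorization $W=\mu(W_1)\mu(W_2)\cdots$, label each position by the letter whose image covers it and by its offset in that image. We claim that there is a $K_0$ such that, for $i>K_0$, the factor $[i-K_0,i+K_0]$ determines the label of $i$. If not, take pairs of positions with different labels and ever longer identical neighborhoods. Passing to a convergent subsequence gives a two-sided word $Y$ that has two different representations as in Theorem \ref{thm:rec} and whose factors all occur in $W$. By uniform recurrence, $Y$ and $W$ have the same factors, so $Y$ is not periodic. This contradiction proves the claim.

Let $B=K_0+\max\{p_1,q_1\}$, and suppose a word $U$ with $|U|>2B$ occurs at $i<i'$. The two copies carry the same labels outside their first and last $K_0$ letters. Hence $U=s\mu(U')t$, where $|s|,|t|\leq B$ and the two copies of $\mu(U')$ are the images of occurrences of the nonempty word $U'$ at positions $j<j'$. We have $[i,i'-1]\,s=s\,\mu([j,j'-1])$, and so
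\[
P([i,i'-1])=M\,P([j,j'-1]).
\]
Repeat this step with $U'$. If the process reaches a word of length at most $2B$ in fewer than $n$ steps, then $|U|\leq2B\sum_{l<n}\max\{p_l,q_l\}$, which is less than $K\lambda^n$ for a suitable $K$. Otherwise, $n$ steps give $P([i,i'-1])=M^nP(u)$ for a nonempty factor $u$.
\end{proof}

All these distances are multiples of $g_n$, whose size we find next.

\begin{lemma}\label{lem:gcd}
We have $g_n\asymp G^n$. There is also a positive integer $r$ divisible by every prime that divides some $g_n$.
\end{lemma}

\begin{proof}
If $\mu$ is uniform, then $g_n=\lambda^n$. Assume it is not, and write $\cont(X)$ for the greatest common divisor of the entries of an integer matrix $X$. The matrix $Q$ with rows $(1,1)$ and $(p_1,q_1)$ is nonsingular, and $QM^n$ has rows $(p_n,q_n)$ and $(p_{n+1},q_{n+1})$. Since $g_n\mid g_{n+1}$, we have $\cont(QM^n)=g_n$. Multiplying by the adjugate of $Q$ gives the second divisibility in
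\[
\cont(M^n)\ \mid\ g_n\ \mid\ \det(Q)\cont(M^n).
\]

Let $h=\gcd(\tau^2,\delta)=G^2$ and $N=M^2/h$. The trace $\tau'=(\tau^2-2\delta)/h$ and determinant $\delta'=(\delta/h)^2$ of $N$ are coprime integers. Fix $j\geq1$. The identity $N^2=\tau'N-\delta'I$ shows that $N^j\in\Z N+\Z I$, so $hN^j$ is an integer matrix. It also shows that the trace $t_j$ of $N^j$ is an integer congruent to $(\tau')^j$ modulo $\delta'$, hence coprime to $\delta'$. Now $\cont(hN^j)^2$ divides both $h^2t_j^2$ and $\det(hN^j)=h^2(\delta')^j$, so $\cont(hN^j)$ divides $h$. As $M^{2j}=h^{j-1}\cdot hN^j$, we obtain
\[
h^{j-1}\ \mid\ g_{2j}\ \mid\ \det(Q)\,h^j.
\]
Together with $g_n\mid g_{n+1}$, this proves the lemma with $r=h|\det Q|$.
\end{proof}

The next lemma locates the Parikh vectors of factors. Its first part is due to Adamczewski \cite{Adamczewski}, and its second is close to known estimates for abelian complexity \cite{BFR}. We include a proof because we need the second part at every length and for both signs of $\Delta$.

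\begin{lemma}\label{lem:region}
There are constants $C_0,c_0>0$ for which the following hold.
\begin{enumerate}
\item If $|\theta|\neq1$, then $|\Delta(u)|\leq C_0|u|^\beta$ for every nonempty factor $u$ of $W$.
\item If $|\theta|>1$, then every $v\in\Z^2$ with $\ell(v)\geq1$ and $|\Delta(v)|\leq c_0\ell(v)^\beta$ is the Parikh vector of a factor of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts $\mu$ is primitive. Every factor has the form $s\mu(u')t$, where $u'$ is a possibly empty factor and $|s|,|t|\leq\max\{p_1,q_1\}$. Iterating until the middle word is empty gives
\[
u=s_0\,\mu(s_1)\cdots\mu^n(s_nt_n)\cdots\mu(t_1)\,t_0,
\]
where the $s_j$ and $t_j$ have bounded length and $s_nt_n$ is nonempty. Thus $\lambda^n\ll|u|$, and
$|\Delta(u)|\ll\sum_{j=0}^n|\theta|^j\ll\lambda^{\beta n}\ll|u|^\beta$.

Now let $|\theta|>1$, so that $\beta>0$. We have $\Delta(\mu^n(0))=-\alpha\theta^n$ and $\Delta(\mu^n(1))=(1-\alpha)\theta^n$. Given $T\geq1$, take the largest $n$ with $\max\{p_n,q_n\}\leq T$. One of these two factors then has $\Delta\geq c_1T^\beta$ and the other has $\Delta\leq-c_1T^\beta$, where $c_1>0$ is a constant. Fix a positive integer $J$ with $c_1J^\beta\geq2C_0$, and put $c_0=C_0/J$.

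Let $t=\ell(v)$ and $T=Jt$. Cut a factor of length at most $T$ with $\Delta\geq2C_0t^\beta$ into at most $J$ pieces of length $t$ and a shorter remainder. The remainder contributes at most $C_0t^\beta$, so some piece has $\Delta\geq c_0t^\beta$. In the same way, some factor of length $t$ has $\Delta\leq-c_0t^\beta$. As a window of length $t$ slides from one of these factors to the other, its number of $1$'s changes by at most one at each step. At some point its Parikh vector is $v$.
\end{proof}

Both halves of Theorem \ref{thm:binary} use the following notation, once $n$ has been chosen. Write
\[
g=g_n,\qquad F=L_n/g,\qquad H=\big((1-\alpha)p_n+\alpha q_n\big)/g\asymp\lambda^n/g.
\]
The form $F$ maps $\Z^2$ onto $\Z$. Its kernel in $\Z^2$ is generated by $(-q_n/g,\,p_n/g)$, where $\Delta$ takes the value $H$. In particular, $F$ and $\Delta$ are linearly independent, and
\begin{equation}\label{eq:kernel}
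|\Delta(v)|\geq H\qquad\text{for every nonzero }v\in\Z^2\text{ with }F(v)=0.
\end{equation}
Lemma \ref{lem:gcd} gives $g\asymp\lambda^{\kappa n}$, so
\begin{equation}\label{eq:eta}
\max\{g,\ \lambda^n/g^\beta\}\asymp\lambda^{n/\eta}.
\end{equation}

For the upper bound we ask two things of the block length. It should be coprime to $g$, as in \cite{BD}, and its multiples should drift steadily away from the possible distances between equal blocks, as in Garg's argument for the Fibonacci word \cite{Garg}.

\begin{proof}[Proof of Theorem \ref{thm:binary}, part 1]
For each $n\geq0$ we will find a positive integer $m\ll\lambda^n$ with this property: if two equal factors of length $m$ start $dm$ apart, with $d$ a positive integer, then $d\geq c'\lambda^{n/\eta}$. Here $c'>0$ is a constant. Taking the least $n$ with $c'\lambda^{n/\eta}\geq k$ then finishes the proof.

If $\mu$ is uniform, take $m=K\lambda^n+1$. Lemma \ref{lem:sync} gives $\lambda^n\mid dm$, so $d\geq\lambda^n$, as required. From now on, assume $\mu$ is not uniform.

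Take $r$ from Lemma \ref{lem:gcd}, and fix $K_1$ with $r(p_n+q_n)\leq K_1\lambda^n$ for all $n$. We claim that there is a constant $K_2$ such that, for all $n\geq0$, $j\geq1$, and nonempty factors $u$,
\begin{equation}\label{eq:disc}
|\mu^n(u)|\leq gj(K+2K_1)\lambda^n\quad\Longrightarrow\quad|\Delta(u)|\leq K_2\,jg^\beta.
\end{equation}
Indeed, the hypothesis gives $|u|_0\leq|\mu^n(u)|/p_n\ll gj$, so $|u|\leq R(|u|_0+1)\ll gj$. If $|\theta|\neq1$, then Lemma \ref{lem:region} yields $|\Delta(u)|\ll(gj)^\beta\leq jg^\beta$. If $\theta=\pm1$, then $\lambda$ is an integer, and $\tau=\lambda\pm1$ is coprime to $\delta=\pm\lambda$. In that case $g$ is bounded by Lemma \ref{lem:gcd}, and $|\Delta(u)|\leq|u|\ll j$. This proves \eqref{eq:disc}.

Let $v^*\in\R^2$ be the point with $F(v^*)=(K+K_1)\lambda^n$ and $\Delta(v^*)=K_2g^\beta+2r$. Choose $v_0\in\Z^2$ with $F(v_0)=1$, and choose $v\in v_0+r\Z^2$ within $r$ of $v^*$ in each coordinate. Our block length is $m=F(v)$. Then
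\[
K\lambda^n\leq m\leq(K+2K_1)\lambda^n,\qquad K_2g^\beta+r\leq\Delta(v)\leq K_2g^\beta+3r.
\]
Also $m\equiv1\pmod r$, so $m$ is coprime to $g$.

Suppose two equal factors of length $m$ start $dm$ apart. By Lemma \ref{lem:sync}, we have $dm=|\mu^n(u)|=gF(P(u))$ for a nonempty factor $u$. Coprimality gives $d=gj$ for an integer $j\geq1$, and then $F(jv-P(u))=0$. On the other hand, \eqref{eq:disc} gives
\[
0<jr\leq\Delta(jv-P(u))\leq j(2K_2g^\beta+3r)\ll jg^\beta.
\]
The vector $jv-P(u)$ is thus nonzero, and \eqref{eq:kernel} gives $jg^\beta\gg H$. Therefore $d=gj\gg\lambda^n/g^\beta$. Since also $d\geq g$, the required bound follows from \eqref{eq:eta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binary}, part 2]
Let $V$ be a $k$-anti-power in $W$ with block length $m$. First take the least $n$ with $p_n\geq m$. A factor of length $m$ that starts inside the image $\mu^n(W_j)$ lies within $\mu^n([j,j+R])$. There are thus at most $2^{R+1}\max\{p_n,q_n\}\ll m$ different factors of length $m$, so $k\ll m$. This settles the case $\eta=1$.

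Now assume $\eta>1$. Then $0<\beta<1$, so $|\theta|>1$ and $\mu$ is primitive. Let $s$ and $e$ be as in the definition of a strong coincidence. This time, let $n\geq s$ be least with $\min\{p_{n-s},q_{n-s}\}\geq2m$, so that $\lambda^n\asymp m$. The word $Z=\mu^{n-s}(e)$ has length at least $2m$. It occurs in both $\mu^n(0)$ and $\mu^n(1)$, either at the same distance from their left ends or at the same distance from their right ends.

We claim that there is a constant $c_2>0$ such that, with $T=c_2k$,
\begin{equation}\label{eq:avoid}
m\nmid|\mu^n(u)|\qquad\text{for every factor $u$ with }1\leq|u|\leq T.
\end{equation}
By recurrence, $u$ extends to a factor $aub$, where $a$ and $b$ are letters. We have $|\mu^n(aub)|\ll m|u|$, so Theorem \ref{thm:LR} places $\mu^n(aub)$ inside $V$ when $c_2$ is small enough. This word contains two copies of $Z$ that start $|\mu^n(u)|$ apart. In the left-end case they lie in the images of the first letter of $u$ and of $b$. In the right-end case they lie in the images of $a$ and of the last letter of $u$. Since $|Z|\geq2m$, the first copy contains a whole block of $V$. If $m$ divided $|\mu^n(u)|$, the corresponding part of the second copy would be another block equal to it. This proves \eqref{eq:avoid}.

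Put $m'=m/\gcd(m,g)$ and $X=m'/T$. The lattice
\[
\Lambda=\{v\in\Z^2: m\mid L_n(v)\}=\{v\in\Z^2:m'\mid F(v)\}
\]
has index $m'$ in $\Z^2$. The change of coordinates $(\ell,\Delta)$ has determinant $1$, so the closed parallelogram $|\ell|\leq T$, $|\Delta|\leq X$ has area $4m'$. By Minkowski's convex body theorem, it contains a nonzero $v\in\Lambda$, and we may assume $\ell(v)\geq0$.

If $\ell(v)\geq1$, then \eqref{eq:avoid} shows that $v$ is not the Parikh vector of a factor, so Lemma \ref{lem:region} gives $c_0\ell(v)^\beta<|\Delta(v)|\leq X$. If $\ell(v)=0$, then $\Delta(v)$ is a nonzero integer, so $X\geq1$. Either way, $X\gg1$ and $\ell(v)+|\Delta(v)|\ll X^{1/\beta}$. Both coordinates of $v$ are therefore $O(X^{1/\beta})$.

If $F(v)=0$, then \eqref{eq:kernel} gives $X\geq H\gg m/g$, and so $T=m'/X\ll g$. If $F(v)\neq0$, then $m'\leq|F(v)|\ll(m/g)X^{1/\beta}$, and so
\[
T=\frac{m'}{X}\ll\frac{(m')^{1-\beta}m^\beta}{g^\beta}\leq\frac{m}{g^\beta}.
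\]
In both cases \eqref{eq:eta} yields $k\ll m^{1/\eta}$.
\end{proof}

\subsection*{Exceptional Words}
It remains to decide when $\eta>1$ and to exhibit words for which this happens.

\begin{proof}[Proof of Corollary \ref{cor:linear}]
If $\mu$ is uniform or $\theta=0$, then $G=\lambda$, so $\kappa=1$ and $\eta=1$. Otherwise $G^2\leq|\delta|<\lambda^2$, so $\kappa<1$, and $\eta=1$ exactly when $\kappa\beta=0$. Here $\beta=0$ means $|\theta|\leq1$, and $\kappa=0$ means $\gcd(\tau,\delta)=1$. In all other cases $\eta>1$. Now apply Theorem \ref{thm:binary}.
\end{proof}

Note that $\eta\leq1+\beta<2$, since $1/(1+\beta)$ is a weighted average of $\kappa$ and $1-\kappa\beta$.

\begin{proof}[Proof of Proposition \ref{prop:examples}]
Each morphism below is primitive and non-uniform, and has a strong coincidence because both images begin with $0$. The word it generates is uniformly recurrent by primitivity. In each case $\lambda$ is irrational, so the frequency $\alpha$ of the letter $1$ is irrational and the word is aperiodic.

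For $0\mapsto0011$, $1\mapsto00$, we have $\tau=2$ and $\delta=-4$. Thus $G=2$, $\lambda=1+\sqrt5$, and $\theta=1-\sqrt5$. This gives $\kappa=0.590\ldots$ and $\beta=0.180\ldots$, so $\eta=1/(1-\kappa\beta)=1.119\ldots$.

For positive integers $a$ and $b$, consider
\[
0\mapsto0^{ab}1^{a},\qquad 1\mapsto0^{a}1^{a(b+1)}.
\]
Here $\tau=a(2b+1)$ and $\delta=a^2(b^2+b-1)$, and the eigenvalues are $a\big(b+\frac{1\pm\sqrt5}{2}\big)$. Since $(2b+1)^2-4(b^2+b-1)=5$, we have $a\leq G\leq\sqrt5\,a$. Fix $x\in[0,1]$, put $a=\lfloor b^x\rfloor$, and let $b\to\infty$. Then $\beta\to1$ and $\kappa\to x/(1+x)\leq1/2$, so $\eta\to1+x$.
\end{proof}

\section{Anti-Powers in General Morphic Words}\label{sec:general}

Let $W$ be any aperiodic uniformly recurrent morphic word. Durand \cite[Theorem 3]{Durand13} proved that every uniformly recurrent morphic word is a coding of a word generated by a primitive morphism. Accordingly, write $W=\varphi(U)$, where $\varphi$ is a coding and $U$ is generated by a primitive morphism $\sigma$. Theorem \ref{thm:LR} applies to both $U$ and $W$. After replacing $\sigma$ by a power, we may assume that each $\sigma(a)$ contains every letter at least twice. In this section $M$ is the incidence matrix of $\sigma$ and $\lambda$ is its spectral radius, so $|\sigma^n(a)|\asymp\lambda^n$ for every letter $a$.

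\begin{lemma}\label{lem:count}
There is an $\omega\in(1,2)$ such that, for $t\geq1$, the factors of $U$ of length at most $t$ have $O(t^\omega)$ different Parikh vectors.
\end{lemma}

\begin{proof}
For letters $a$ and $b$, let $D_n(a,b)$ be the set of differences $P(x)-P(y)$, where $x$ and $y$ are possibly empty prefixes of $\sigma^n(a)$ and $\sigma^n(b)$, respectively. Write $\sigma(a)=a_1a_2\cdots$ and $\sigma(b)=b_1b_2\cdots$. A prefix of $\sigma^{n+1}(a)$ consists of $\sigma^n(a_1\cdots a_{i-1})$ followed by a prefix of $\sigma^n(a_i)$, for some $i$. Hence
\[
D_{n+1}(a,b)=\bigcup_{i,j}\Big(M^n\big(P(a_1\cdots a_{i-1})-P(b_1\cdots b_{j-1})\big)+D_n(a_i,b_j)\Big).
\]
This union involves $M_{ca}M_{db}$ translates of $D_n(c,d)$. When $a=b$ and $c=d$, at least two of them coincide, because the $M_{ca}\geq2$ terms with $i=j$ are all translated by zero. The cardinalities therefore satisfy a linear recursive inequality whose matrix is obtained from $M\otimes M$ by lowering some entries by $1$. Both matrices are positive, so by the Perron--Frobenius theorem the smaller has spectral radius less than $\lambda^2$. Thus $|D_n(a,b)|\ll\lambda^{\omega n}$ for some $\omega\in(1,2)$.

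Fix a letter $a$. By Theorem \ref{thm:LR}, there is an $n$ with $\lambda^n\ll t$ such that all factors of length at most $t$ occur in $\sigma^n(a)$. Their Parikh vectors lie in $D_n(a,a)$.
\end{proof}

We now take the block length to be a prime that avoids all possible distances between equal blocks. The same device is standard in perfect hashing \cite{FKS}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
We may assume $k\geq2$. Let $x\geq k$. Call an integer $m\in(x,2x]$ \emph{bad} if, somewhere in $W$, two equal factors of length $m$ start $dm$ apart for an integer $d$ with $1\leq d<k$. We first bound the number of values that $dm$ can take.

Let $n$ be largest with $\max_a|\sigma^n(a)|\leq x/2$. Then $W$ is a concatenation $X_{U_1}X_{U_2}\cdots$ of \emph{tiles} $X_a=\varphi(\sigma^n(a))$, each of length $\asymp x$. The first of the two equal factors contains a whole tile, say the $i^\text{th}$. The word $X_{U_i}$ occurs again $dm$ positions later, starting at some offset $o$ within the $j^\text{th}$ tile, where $j\geq i$. Thus
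\[
dm=|\sigma^n(U_i\cdots U_{j-1})|+o.
\]
Since $dm<2kx$, we have $j-i\ll k$. The first term on the right depends only on a Parikh vector, so it has $O(k^\omega)$ possible values by Lemma \ref{lem:count}.

The second occurrence of $X_{U_i}$ lies within tiles $j,\ldots,j+J$ for a constant $J$. There are $O(1)$ choices for the letters $U_i,U_j,\ldots,U_{j+J}$. For each choice there are $O(1)$ possible offsets $o$, because Theorem \ref{thm:LR} shows that occurrences of $X_{U_i}$ in the factor $X_{U_j}\cdots X_{U_{j+J}}$ start $\gg x$ apart. Altogether, $dm$ takes $O(k^\omega)$ values, with an implied constant independent of $x$.

If a bad $m$ is prime, then it is the largest prime factor of $dm$, since $d<k<m$. So there are $O(k^\omega)$ bad primes. By Chebyshev's estimate, $(x,2x]$ contains $\gg x/\log x$ primes. Taking $x=C'k^\omega\log(2k)$ with $C'$ large, we find a prime $m\leq2x$ that is not bad. Every factor of length $km$ is then a $k$-anti-power, and any positive $\varepsilon<2-\omega$ works.
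\end{proof}

\section{Further Work}
Our lower bound for $\eta>1$ uses a strong coincidence. For binary morphisms with $\eta>1$ and no strong coincidence, we have shown only that the least block length has order between $k$ and $k^\eta$. We suspect that the incidence matrix alone does not determine the answer for these words.

Over larger alphabets, it is natural to ask for an analogue of $\eta$. Suppose a primitive morphism generates an aperiodic word and all its eigenvalues other than the largest have modulus less than $1$, as for the Tribonacci morphism. Its factors of length at most $t$ then have $O(t)$ Parikh vectors \cite{Adamczewski}, and the proof of Theorem \ref{thm:general} gives block length $O(k\log k)$. We do not know whether the logarithm can be removed.

\end{document}
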